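\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\e}{{\rm e}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Pathwise uniqueness at an isolated singular point]
{Pathwise uniqueness for a driftless stochastic equation with an isolated singular point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 60H10; Secondary 60J55, 60J60, 34B20}
\keywords{pathwise uniqueness, strong solution, Tanaka's equation, turning point, Weyl solution}

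\begin{abstract}
We consider the equation $dX=\sigma(X)\,dB$, where $\sigma^{-2}$ is locally integrable and $\sigma$ has an isolated singular point at which the solutions spend zero time. For positive $\sigma$ we show, with no regularity assumption at this point, that pathwise uniqueness holds if and only if two explicit integrals diverge. If $\sigma$ changes sign at the point, we obtain a second necessary and sufficient condition under a scale invariant regularity assumption. In particular, in contrast to the examples of Tanaka and Barlow, a coefficient which is bounded away from zero and changes sign can have a unique strong solution. As an application, we answer a question of Bass, Burdzy and Chen in the negative, and we determine when the answer is positive if the coefficient has countably many zeros.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a one-dimensional Brownian motion and let $\sigma:\R\to\R\setminus\{0\}$ be a Borel function with $\sigma^{-2}\in L^1_{\rm loc}(\R)$. We study the equation
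\begin{equation}\label{sde}
X_t=x+\int_0^t\sigma(X_s)\,dB_s .
\end{equation}
By a theorem of Engelbert and Schmidt \cite{ES}, it has a weak solution which is unique in law. Coefficients with zeros are included in the following sense. If $a^{-2}\in L^1_{\rm loc}(\R)$ and $Z=\{a=0\}$, then the solutions of
\begin{equation}\label{sdea}
dX_t=a(X_t)\,dB_t
\end{equation}
which spend zero time in $Z$ are exactly the solutions of \eqref{sde} with $\sigma=a+1_Z$. Similarly, the value $\sigma(0)$ plays no role. We call $0$ an \emph{isolated singular point} if uniqueness holds away from it:
\begin{enumerate}
\item[(LU)] two solutions with the same $B$ and the same initial point $x\ne0$ coincide until they hit $0$.
\end{enumerate}
This is the case, for instance, if $\sigma$ is locally Lipschitz on $\R\setminus\{0\}$. If $\sigma$ changes sign at $0$, we speak of a \emph{turning point}.

Sufficient conditions for pathwise uniqueness go back to Yamada and Watanabe \cite{YW}, Nakao \cite{N} and Le Gall \cite{LG}; see \cite{MOT} for coefficients which may vanish. They all restrict the increments of $\sigma$, and Barlow \cite{B1} showed that some such restriction is needed. Isolated singular points were classified in \cite{CE} with respect to weak existence and uniqueness in law. Much less is known about pathwise uniqueness at such a point. Bass, Burdzy and Chen \cite{BBC} proved it for $\sigma(x)=|x|^\alpha$, $0<\alpha<1/2$, and posed the following question \cite[Problem~1]{BBC}. Let $a$ be bounded and smooth off its zero set $Z$, and let $a^{-2}$ be locally integrable. Is there pathwise uniqueness among the solutions of \eqref{sdea} which spend zero time in $Z$? For odd $a$ both $X$ and $-X$ are solutions, so the case of interest is $a\ge0$.

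At a turning point the known results are negative. Pathwise uniqueness fails for Tanaka's coefficient $\sgn x$ and, by \cite{B2}, for every coefficient which is a positive constant on one half-line and a negative constant on the other. For these and for odd coefficients the solutions are described in \cite{P}. We know of no earlier example in which $\sigma$ changes sign, $|\sigma|$ is bounded away from zero, and pathwise uniqueness holds.

Our criteria compare the two sides of the singular point. For $x>0$ put
\begin{equation}\label{mtau}
\sigma_\pm(x):=|\sigma(\pm x)|,\qquad
m_\pm(x):=\int_0^x\frac{dz}{\sigma_\pm(z)^2},\qquad
\tau_\pm(x):=\int_0^x\frac{z\,dz}{\sigma_\pm(z)^2}.
\end{equation}
Let $m:=m_++m_-$, let $\ell$ be the inverse function of $x\mapsto x\,m(x)$, and set
\begin{equation}\label{J}
J_\pm:=\int_0^1\ell\bigl(\tau_\pm(h)\bigr)\,\frac{dh}{h^2}.
\end{equation}
In Theorem~\ref{th:pos} we prove that for $\sigma>0$ pathwise uniqueness is equivalent to (LU) together with $J_+=J_-=\infty$. This extends the theorem of \cite{BBC} to all even positive coefficients satisfying (LU). On the other hand, uniqueness fails if $\sigma$ behaves like two different powers on the two sides of $0$. The side with the heavier speed measure then acts like the sticky point in \cite{Chi,Ba,EP}. The form of \eqref{J} recalls the test of Erickson \cite{Er} for sums of independent random variables.

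In Section~\ref{sec:turn} we treat a turning point. Define $\kappa_\pm(x)$ for small $x>0$ by $\tau_\mp(x\kappa_\pm(x))=\tau_\pm(x)$, and for a small $h_*>0$ set
\begin{equation}\label{K}
K_\pm:=\int_0^{h_*}\Bigl(\int_h^{2h}x\,\kappa_\pm'(x)^2\,dx\Bigr)^{1/2}\frac{dh}{h}.
\end{equation}
If $\sigma(-cx)=-c\,\sigma(x)$ for $x>0$, then $\kappa_+\equiv c$. So $K_\pm$ measure the deviation of $\sigma$ from a function which is odd up to scaling. Under the regularity assumption (Reg) stated there, Theorem~\ref{th:turn} shows that pathwise uniqueness is equivalent to $K_+=K_-=\infty$. For example, it holds if $\sigma(x)=-1$ for $x\le0$ and $\sigma(x)=2+\sin\log x$ for $x>0$.

Both theorems rest on the two propositions of Section~\ref{sec:red}. In Section~\ref{sec:bbc} we apply the first theorem to the question of Bass, Burdzy and Chen. The answer is negative even for a continuous $a\ge0$ with a single zero, and for closed countable $Z$ we characterize the coefficients for which it is positive. We do not obtain a characterization for uncountable $Z$, or at a turning point without (Reg).

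\section{A reduction to estimates for pairs of solutions}\label{sec:red}

\subsection{Notation and known facts}
A \emph{pair} consists of two solutions of \eqref{sde}, possibly with different initial points, on one filtered probability space and with the same $B$. If a pair is shifted by a finite stopping time $S$, then conditionally on $\cF_S$ it is again a pair (cf. \cite[Remark~2.1]{BBC}). Every solution is a time changed Brownian motion and visits every point. By running a solution until it hits a given point, one sees that pathwise uniqueness holds either for all initial points or for none. Since $B=\int dX/\sigma(X)$, the law of $(B,X)$ is unique. Hence pathwise uniqueness is equivalent to the existence of a strong solution \cite{YW,Ch}. Replacing $\sigma(x)$ by $\sigma(-x)$ or by $-\sigma(-x)$ does not affect pathwise uniqueness. We refer to this as \emph{interchanging the sides}.

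We normalize the local time $L^z$ of a solution $X$ so that $(X-z)^+-L^z$ is a local martingale, and we write $L^X:=L^0$. Then $X^--L^X$ is also a local martingale, and
\begin{equation}\label{occ}
\int_0^tf(X_s)\,ds=2\int_\R f(z)\,L_t^z\,\sigma(z)^{-2}\,dz
\end{equation}
for $f\ge0$, see \cite[Chapter~VI]{RY}. Let $X_0=x\in(0,b)$ and let $\rho$ be the exit time from $(0,b)$. Then $\P(X_\rho=b)=x/b$ and $\E L_\rho^z\le z$ for $z>0$. Therefore
\begin{equation}\label{green}
\E\int_0^\rho f(X_s)\,ds\le2\int_0^b\frac{zf(z)}{\sigma(z)^2}\,dz,\qquad \E\rho\le2\tau_+(b).
\end{equation}
Similarly, for $X_0=0$ the mean exit time from $(-b,b)$ is at most $b\,m(b)$.

Throughout, $h_j:=2^{-j}$. Note that $\ell(\tau_\pm(h))\le h$, and that $J_\pm<\infty$ if and only if $\sum_j\ell(\tau_\pm(h_j))/h_j<\infty$.

\subsection{The Weyl solution and local times}
Let $\zeta^X$ be the first zero of $X$. For $\lambda>0$ put $\varphi_\lambda(x):=\E\,\e^{-\lambda\zeta^X}$, where $X_0=x$. On each of the two closed half-lines $\varphi_\lambda$ is the bounded solution of
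\begin{equation}\label{ode}
\varphi''=2\lambda\sigma^{-2}\varphi,\qquad\varphi(0)=1,
\end{equation}
and there it is convex and strictly decreasing in $|x|$ (see \cite[Chapter~4]{IM}). Let $\Phi(\lambda):=\varphi_\lambda'(0-)-\varphi_\lambda'(0+)\in(0,\infty)$. By \eqref{green} and Markov's inequality,
\begin{equation}\label{philow}
\varphi_\lambda(x)\ge\e^{-\lambda s}\Bigl(1-\frac xb-\frac{2\tau_+(b)}{s}\Bigr),\qquad0<x<b,\quad s>0 .
\end{equation}

\begin{lemma}\label{lem:lt}
Let $X$ be a solution of \eqref{sde}.
\begin{enumerate}
\item[(i)] If $\rho$ is a stopping time with $\E\rho\le2t$, then $\E L^X_\rho\le2\ell(t)$.
\item[(ii)] The process
\begin{equation}\label{mart}
\e^{-\lambda t}\varphi_\lambda(X_t)+\Phi(\lambda)\int_0^t\e^{-\lambda s}\,dL^X_s
=\varphi_\lambda(X_0)+\int_0^t\e^{-\lambda s}\varphi_\lambda'(X_s)\,dX_s
\end{equation}
is a uniformly integrable martingale, and $\Phi(\lambda)\le30/\ell(1/\lambda)$.
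\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $X$ is bounded up to time $\rho$. The function $(x-z)^+-x^+$ ranges over an interval of length $|z|$, so $\E L^z_\rho\ge\E L^X_\rho-|z|$. With $b=\ell(t)$, formula \eqref{occ} gives $2t\ge2m(b)(\E L^X_\rho-b)$. Since $t=b\,m(b)$, the claim follows.

(ii) The identity follows from the It\^o--Tanaka formula, \eqref{occ} and \eqref{ode}. The process is a nonnegative local martingale, so $\int_0^\infty\e^{-\lambda s}dL^X_s$ is integrable. This gives uniform integrability. Now let $X_0=0$ and $b=\ell(1/\lambda)$, and let $\rho$ be the exit time from $(-b,b)$. Then $\P(\rho\le2/\lambda)\ge1/2$, and hence
\[
\frac1{\Phi(\lambda)}=\E\int_0^\infty\e^{-\lambda s}dL^X_s\ge\frac{\e^{-2}}2\,\E|X_{\rho\wedge(2/\lambda)}|\ge\frac{\e^{-2}b}{4}\ge\frac b{30}.\qedhere
\]
\end{proof}

For a pair $(X,Y)$ we put $\Lambda:=L^X+L^Y$, $\zeta:=\zeta^X\wedge\zeta^Y$, $\gamma:=\inf\{t:X_t=Y_t=0\}$ and
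\[
\xi_\lambda:=\E\bigl|\e^{-\lambda\zeta^X}-\e^{-\lambda\zeta^Y}\bigr|,\qquad
M^\lambda_t:=\e^{-\lambda t}\bigl(\varphi_\lambda(X_t)-\varphi_\lambda(Y_t)\bigr),\quad t\le\zeta .
\]
The next lemma says that two solutions which reach $0$ at different times must produce local time before they reach it together.

\begin{lemma}\label{lem:gain}
The process $M^\lambda$ is a bounded martingale on $[0,\zeta]$ and $\E|M^\lambda_\zeta|=\xi_\lambda$. For every stopping time $\rho\le\gamma$,
\begin{equation}\label{gain}
\Phi(\lambda)\,\E\int_0^\rho\e^{-\lambda t}\,d\Lambda_t\ge\xi_\lambda-2\,\P(\rho<\gamma).
\end{equation}
\end{lemma}

\begin{proof}
Let $N$ be the difference of the martingales \eqref{mart} for $X$ and for $Y$. Then $N=M^\lambda$ on $[0,\zeta]$. Moreover, $M^\lambda_\zeta=\E[\e^{-\lambda\zeta^X}-\e^{-\lambda\zeta^Y}\mid\cF_\zeta]$, and the sign of the variable in brackets is $\cF_\zeta$-measurable. Thus
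\[
\xi_\lambda=\E|M^\lambda_\zeta|\le\E|N_\gamma|\le\Phi(\lambda)\,\E\int_0^\gamma\e^{-\lambda t}\,d\Lambda_t .
\]
By \eqref{mart}, the contribution of $(\rho,\gamma)$ to the right-hand side is at most $2\,\P(\rho<\gamma)$.
\end{proof}

\subsection{A sufficient condition for nonuniqueness}
The proof in \cite{BBC} is based on a ``chasing phenomenon'': if one solution is conditioned to make a large excursion, then a second solution started nearby follows it. The next proposition is a converse. Moment estimates for a number of surviving excursions have been used to disprove uniqueness for other equations in \cite{BMP,C,H}.

\begin{proposition}\label{pr:non}
Let $\delta,\theta,C_0>0$. Assume that there are arbitrarily small $u>0$ such that every pair $(U,Y)$ with $U_0=u$, $Y_0=0$ satisfies
\begin{equation}\label{nochase}
\E L^Y_\rho\le C_0u,\qquad\P\bigl(U_\rho=\delta,\ Y_\rho\le\delta/2\bigr)\ge\theta u ,
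\end{equation}
where $\rho$ is the exit time of $U$ from $(0,\delta)$. Then pathwise uniqueness fails.
\end{proposition}

\begin{proof}
Suppose that it holds. Then the solution starting at $x$ is $F_x(B)$ with a Borel map $F_x$ of $C[0,\infty)$. Let $Y=F_0(B)$ and let $T$ be its exit time from $(-\delta,\delta)$. Fix $u<\delta$ as in the assumption. Put $S_1=0$ and
\[
T_k=\inf\{t\ge S_k:|Y_t|=u\},\qquad S_{k+1}=\inf\{t\ge T_k:Y_t=0\}.
\]
The number of $k$ with $S_k<T$ is geometric with mean $\delta/u$. Let $B^k=B_{S_k+\cdot}-B_{S_k}$ and $U^k=F_u(B^k)$, and let $\rho_k$ be the exit time of $U^k$ from $(0,\delta)$. Define
\[
A_k=\{S_k<T,\ U^k_{\rho_k}=\delta\},\qquad A_k'=A_k\cap\{Y_{S_k+\rho_k}\le\delta/2\},\qquad N=\sum_k1_{A_k}.
\]
Then $\E N=1$ and $\sum_k\P(A'_k)\ge\theta\delta$.

First we bound $\E N^2$. By Tanaka's formula on the intervals $[S_k\wedge\rho_1,T_k\wedge\rho_1]$, the mean number of $k$ with $T_k\le\rho_1$ is at most $2\E L^Y_{\rho_1}/u\le2C_0$. Hence, given $\cF_{S_k}$, the mean number of $l>k$ with $S_l<S_k+\rho_k$ is at most $2C_0$. Given $\cF_{S_k+\rho_k}$, the mean number of $l$ with $S_k+\rho_k\le S_l<T$ is at most $\delta/u$. We also have $\P(A_l\mid\cF_{S_l})=(u/\delta)1_{\{S_l<T\}}$. Therefore
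\begin{align*}
\sum_{k<l}\P(A_k\cap A_l)&\le\frac u\delta\sum_{k<l}\Bigl(\P(S_k<T,\ S_l<S_k+\rho_k)+\P(A_k,\ S_k+\rho_k\le S_l<T)\Bigr)\\
&\le2C_0+1,
\end{align*}
and so $\E N^2\le4C_0+3$.

Next we modify the path at time $S_k$. Take an independent copy of $(B,Y)$, stopped at its exit time $\hat\rho$ from $(-u,u)$ and conditioned to exit at $u$. Let $W^k$ be the path obtained by joining the increments of $(B,Y)|_{[0,S_k]}$, of this copy, and of $(B^k,U^k)$. By the strong Markov property, $W^k$ has the law of $W:=(B,Y)$ conditioned on the event $\{Y_{T_k}=u\}$, which has probability $1/2$. On $A_k$ the path $W^k$ belongs to the set $\{S_k<T<S_{k+1}\}$, and these sets are disjoint for different $k$.

Let $\varepsilon>0$. Choose $t_0$ and a compact set $\cK\subset C[0,\infty)^2$, both independent of $u$, such that $\cK$ lies in the graph of $F_0$, $T\le t_0$ on $\cK$, and $\P(W\notin\cK)\le\varepsilon$. Then
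\[
\sum_k\P(A_k,\ W^k\notin\cK)\le2\varepsilon,\qquad\sum_k\P(A_k,\ W\notin\cK)\le\sqrt{(4C_0+3)\varepsilon}.
\]
Since $\E\hat\rho\le2u\,m(u)$, we also have $\sum_k\P(A_k,\ \hat\rho>\sqrt{u\,m(u)})\le2\sqrt{u\,m(u)}$. Fix $\varepsilon$ so small that the first two bounds add up to less than $\theta\delta/2$. Then for every sufficiently small admissible $u$ there are $k$ and an outcome in $A_k'$ with $W,W^k\in\cK$ and $\hat\rho\le\sqrt{u\,m(u)}$.

We obtain $(b_n,y_n),(\tilde b_n,\tilde y_n)\in\cK$, $r_n\to0$ and $t_n\le t_0$ with the following properties. The path $\tilde b_n$ arises from $b_n$ by inserting a piece of duration $r_n$ before time $t_0$, and $\tilde y_n(t_n+r_n)=\delta$, while $y_n(t_n)\le\delta/2$. By the equicontinuity of $\cK$, $\tilde b_n-b_n\to0$ locally uniformly. Along a subsequence we get two elements of $\cK$ with the same first component and different second components. This is impossible, because $\cK$ lies in a graph.
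\end{proof}

\subsection{A necessary condition for nonuniqueness}
Let $(X,Y)$ be a pair starting at $(0,0)$. The components of $\{t:(X_t,Y_t)\ne(0,0)\}$ are called \emph{excursion intervals}, as for the process $|X|\vee|Y|$ in \cite{BBC}. Fix $R\ge1$ and let $T$ be the first time at which $|X|\vee|Y|=R$. Then
\begin{equation}\label{budget}
\E\Lambda_T=\tfrac12\,\E\bigl(|X_T|+|Y_T|\bigr)\le R .
\end{equation}
Let $0<h<1$. In each excursion interval in which $X\vee Y$ reaches $h$, take the first time $S$ at which it does so. These are successive stopping times, and $\cS(h)$ denotes the set of those with $S<T$. Let $\gamma(S)$ be the right endpoint of the interval containing $S$. The solution which equals $h$ at time $S$ reaches $R$ before $0$ with conditional probability $h/R$, and then $T<\gamma(S)$. Hence
\begin{equation}\label{count}
\E\,\#\cS(h)\le R/h .
\end{equation}
Given $\eta\in(0,1)$, we call $S\in\cS(h)$ \emph{separated} if $X_S\wedge Y_S\le(1-\eta)h$.

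\begin{proposition}\label{pr:sep}
Assume that {\rm(LU)} holds and that pathwise uniqueness fails. Then, possibly after interchanging the sides, there are a pair starting at $(0,0)$ and numbers $R\ge1$, $\eta\in(0,1)$, $\nu>0$ such that for all small $h$
\begin{equation}\label{sep}
\E\,\#\{S\in\cS(h):S\text{ is separated}\}\ge\nu/h .
\end{equation}
\end{proposition}

\begin{proof}
Take a pair starting at $(0,0)$ with $X\not\equiv Y$. Since $X-Y$ is a bounded martingale up to time $T$, we have $\E|X_T-Y_T|>0$ for large $R$. Put $G^\pm=|X^\pm-Y^\pm|$, so that $G^++G^-=|X-Y|$. Let $\epsilon=\sgn(X-Y)$, with $\sgn0=0$.

By (LU), if $X$ and $Y$ meet within an excursion interval, they agree on the rest of it. Hence $dG^+=\epsilon\,d(X^+-Y^+)$ on the set $\Gamma_h:=\bigcup_{S\in\cS(h)}(S,\gamma(S)]$. Taking expectations, we get
\[
d_+(h):=\E\sum_{S\in\cS(h)}G_S^+=\E\bigl[G^+_T1_{\Gamma_h}(T)\bigr]-\E\int_0^T1_{\Gamma_h}\,\epsilon\,d(L^X-L^Y).
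\]
Let $h\to0$. If $T\notin\Gamma_h$, then $G_T^+\le h$. A time $t<T$ with $\epsilon_t\ne0$ eventually belongs to $\Gamma_h$, unless it lies in an initial part of an excursion interval on which $X,Y\le0$. There are countably many such parts. On each of them $X^+=Y^+=0$, so $\Lambda$ is constant there. By \eqref{budget} and dominated convergence,
\[
d_+(h)\to d_+:=\E G_T^+-\E\int_0^T\epsilon\,d(L^X-L^Y).
\]
For the negative side we have $dG^-=\epsilon\,d(Y^--X^-)$, and the corresponding limit is $d_-=\E G^-_T+\E\int_0^T\epsilon\,d(L^X-L^Y)$. Thus $d_++d_-=\E|X_T-Y_T|>0$, and we may assume that $d_+>0$.

Put $\eta=d_+/(4R)$. We have $G_S^+\le h$ for all $S\in\cS(h)$, and $G^+_S\le\eta h$ if $S$ is not separated. So, by \eqref{count}, $d_+(h)$ is at most $d_+/4$ plus $h$ times the left-hand side of \eqref{sep}. This proves \eqref{sep} with $\nu=d_+/2$.
\end{proof}

\section{A singular point without a sign change}

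\subsection{Nonuniqueness}
The first result needs no assumption on the sign of $\sigma$.

\begin{proposition}\label{pr:J}
If $J_+<\infty$ or $J_-<\infty$, then pathwise uniqueness fails.
\end{proposition}

\begin{proof}
We may assume that $J_+<\infty$. In Proposition~\ref{pr:non} take $\delta=h_i$ and $u=h_n$ with $n>i$. For $i<j\le n$ the process $U$ reaches $h_j$ before $0$ with probability $u/h_j$. It then leaves $(0,h_{j-1})$ after a time with mean at most $2\tau_+(h_{j-1})$. These periods cover $[0,\rho]$. By Lemma~\ref{lem:lt}(i),
\[
\E L^Y_\rho\le4u\sum_{j\ge i}\frac{\ell(\tau_+(h_j))}{h_j}\le\frac u4
\]
if $i$ is large. Hence $\P(Y_\rho>\delta/2)\le2\E Y_\rho^+/\delta\le u/(2\delta)$. Since $\P(U_\rho=\delta)=u/\delta$, condition \eqref{nochase} holds with $\theta=1/(2\delta)$.
\end{proof}

\subsection{The criterion}
For the converse we need a lower bound for $\xi_\lambda$.

\begin{lemma}\label{lem:xi1}
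Let $\sigma>0$. Let $b>0$ satisfy $\tau_+(b)\ge\frac32\tau_+(b/2)$ and put $\lambda=1/\tau_+(b)$. If a pair satisfies $X_0=b/4$ and $Y_0\le(1-\eta)b/4$ with $\eta\in(0,1)$, then $\xi_\lambda\ge c\eta$, where $c>0$ is an absolute constant.
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_\lambda$. By \eqref{philow} with $s=8/\lambda$, we have $\varphi(b/2)\ge c_0:=\e^{-8}/4$. If $\varphi(b)\le c_0/2$, then $|\varphi'(b/2)|\ge c_0/b$ by convexity. Otherwise \eqref{ode} gives
\[
|\varphi'(b/2)|\ge\lambda c_0\int_{b/2}^b\sigma^{-2}dz\ge\lambda c_0\,\frac{\tau_+(b)-\tau_+(b/2)}b\ge\frac{c_0}{3b}.
\]
In both cases $|\varphi'|\ge c_0/(3b)$ on $(0,b/2]$. If $Y_0\ge0$, it follows that $\xi_\lambda\ge\varphi(Y_0)-\varphi(X_0)\ge c_0\eta/12$.

Let $Y_0<0$. By \eqref{mart},
\[
\e^{-\lambda\zeta^X}=\varphi(X_0)+\int_0^{\zeta^X}\e^{-\lambda t}\varphi'(X_t)\sigma(X_t)\,dB_t,
\]
and the same holds for $Y$. Since $\sigma>0$, the two integrands have opposite signs. So the covariance of $\e^{-\lambda\zeta^X}$ and $\e^{-\lambda\zeta^Y}$ is nonpositive. Let $\rho$ be the exit time of $X$ from $(0,b/2)$. Then $\P(\rho\le4/\lambda)\ge1/2$, and therefore
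\[
\xi_\lambda\ge\E\bigl(\e^{-\lambda\zeta^X}-\e^{-\lambda\zeta^Y}\bigr)^2\ge\Var\e^{-\lambda\zeta^X}
\ge\e^{-8}\frac{c_0^2}{9b^2}\,\E\langle X\rangle_{\rho\wedge(4/\lambda)}\ge\frac{\e^{-8}c_0^2}{9\cdot32}.\qedhere
\]
\end{proof}

We can now prove the first of our two main results.

\begin{theorem}\label{th:pos}
Let $\sigma>0$ and $\sigma^{-2}\in L^1_{\rm loc}(\R)$. Then pathwise uniqueness holds for \eqref{sde} if and only if {\rm(LU)} holds and $J_+=J_-=\infty$.
\end{theorem}

\begin{proof}
The conditions are necessary by Proposition~\ref{pr:J}. Assume that (LU) holds and that pathwise uniqueness fails. We take the pair from Proposition~\ref{pr:sep} and show that $J_+<\infty$.

Call $j$ \emph{good} if $\tau_+(h_j)\ge\frac32\tau_+(h_{j+1})$. Fix $n$ with $2R\,2^{-n}\le c\eta\nu/4$, where $c$ is the constant from Lemma~\ref{lem:xi1}. For a large good $j$ put $\lambda=1/\tau_+(h_j)$ and $h=h_j/4$. For $S\in\cS(h)$ let $\rho(S)$ be the minimum of $\gamma(S)$, of $T$, and of the first time after $S$ at which $X\vee Y=2^nh$. The number of $S$ with $\rho(S)<\gamma(S)$ is at most $\#\cS(2^nh)+1$. We apply \eqref{gain} at each $S\in\cS(h)$ and use Lemma~\ref{lem:xi1}, \eqref{count} and \eqref{sep}. This gives
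\[
\Phi(\lambda)\,\E\sum_{S\in\cS(h)}\bigl(\Lambda_{\rho(S)}-\Lambda_S\bigr)\ge\frac{c\eta\nu}h-\frac{2R}{2^nh}-2\ge\frac{c\eta\nu}{2h}.
\]
At a time in $[S,\rho(S))$ the running maximum of $X\vee Y$ over the current excursion interval lies in $[h,2^nh)$. So each time is counted for at most $n$ values of $j$. Put $q_j=\ell(\tau_+(h_j))/h_j\le1$. By \eqref{budget} and Lemma~\ref{lem:lt}(ii), we conclude that $Q:=\sum_{j\text{ good}}q_j<\infty$.

The function $\ell(t)/t=1/m(\ell(t))$ is decreasing. Hence $q_j\le\frac34q_{j+1}$ if $j$ is not good. Thus $\sum_{j\le k}q_j\le Q+\frac34\sum_{j\le k}q_j+\frac34$ for every $k$, and $J_+<\infty$.
\end{proof}

\begin{corollary}
If $\sigma>0$ is even and satisfies {\rm(LU)}, then pathwise uniqueness holds.
\end{corollary}

\begin{proof}
Since $\ell(\tau_\pm(h))\le h$, we have
\[
\frac{\ell(\tau_\pm(h))}h\ge\frac{\tau_\pm(h)}{h\,m(h)}\ge\frac14\Bigl(1-\frac{m(h/2)}{m(h)}\Bigr).
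\]
The sum of the right-hand side over $h=h_j$ diverges, because $m(h_j)\to0$.
\end{proof}

\begin{example}\label{ex:pow}
Let $\sigma>0$ be locally Lipschitz on $\R\setminus\{0\}$. We write $f\asymp g$ if $f/g$ lies between two positive constants.

(i) Assume that $\sigma_+(x)\asymp x^\alpha$ and $\sigma_-(x)\asymp x^\beta$ near $0$, where $\alpha\le\beta<1/2$. Then $\ell(\tau_-(h))\asymp h$ and $\ell(\tau_+(h))\asymp h^{(1-\alpha)/(1-\beta)}$. So pathwise uniqueness holds if and only if $\alpha=\beta$.

(ii) Assume that $\sigma_+(x)\asymp x^\alpha$ and $\sigma_-(x)\asymp x^\alpha|\log x|^{-p}$ near $0$, where $\alpha<1/2$ and $p>0$. Then $\ell(\tau_-(h))\asymp h$ and $\ell(\tau_+(h))\asymp h|\log h|^{-p/(1-\alpha)}$. So pathwise uniqueness holds if and only if $p\le1-\alpha$.
\end{example}

\section{A turning point}\label{sec:turn}

\subsection{Assumptions and basic estimates}
In this section we assume the following condition.
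\begin{enumerate}
\item[(Reg)] The function $\sigma$ is locally Lipschitz on $\R\setminus\{0\}$, $x\sigma(x)>0$ for $x\ne0$, and there is $C>0$ such that for a.a. $x\in(0,1]$
\[
x|\sigma_\pm'(x)|\le C\sigma_\pm(x),\qquad m_\pm(x)\le Cx\,\sigma_\pm(x)^{-2}.
\]
\end{enumerate}
Given the first inequality, the second one says that $m_\pm$ are positively increasing at $0$ (cf. \cite{BGT}). It holds automatically if $\sigma_\pm\asymp1$, or more generally if $\sigma_\pm$ are comparable to powers with exponents below $1/2$.

The constants in $\lesssim$ and $\asymp$ do not depend on $j$, and $j$ is always large. By (Reg), $\sigma_\pm(x)\asymp\sigma_\pm(y)$ for $x\asymp y$ in $(0,1]$, and
\begin{equation}\label{tau}
\tau_\pm(x)\asymp x\,m_\pm(x)\asymp x^2\sigma_\pm(x)^{-2}=x\,\tau_\pm'(x).
\end{equation}
In particular, $\log\tau_\pm$ are bi-Lipschitz functions of $\log x$. We write $\kappa=\kappa_+$ and $\Theta(x)=x\kappa(x)=\tau_-^{-1}(\tau_+(x))$, so that $\Theta'\asymp\kappa$. Further, put
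\[
I_j=[h_j/2,2h_j],\qquad\|f\|_j=\Bigl(\frac1{h_j}\int_{I_j}f^2\,dx\Bigr)^{1/2},
\]
and $t_j=\tau_+(h_j)$, $\kappa_j=\kappa(h_j)$, $k_j=\|x\kappa'\|_j$. Then $K_+<\infty$ if and only if $\sum_jk_j<\infty$. Also $\osc_{I_j}\kappa\lesssim k_j\lesssim\kappa_j\asymp\kappa_{j+1}$. For $x\asymp h_j$ and $y\asymp\kappa_jh_j$ we have
\begin{equation}\label{size}
\sigma_+(x)\asymp h_jt_j^{-1/2},\qquad\sigma_-(y)\asymp\kappa_jh_jt_j^{-1/2},\qquad|\sigma_-'(y)|\lesssim t_j^{-1/2}.
\end{equation}
Let $r(x)=\sigma_-(\Theta(x))/\sigma_+(x)$. Differentiating $\tau_-\circ\Theta=\tau_+$ gives $r^2=\kappa(\kappa+x\kappa')$. Hence
\begin{equation}\label{kj}
k_j\asymp\|r-\kappa\|_j .
\end{equation}

Put $\lambda_j=1/t_j$ and $\varphi^\pm_j(x)=\varphi_{\lambda_j}(\pm x)$ for $x>0$. Let $x_j^+=h_j$ and $x_j^-=\kappa_jh_j$, so that $\tau_\pm(x_j^\pm)=t_j$.

\begin{lemma}\label{lem:phi}
\begin{enumerate}
\item[(i)] For $x\asymp x_j^\pm$ we have $\varphi_j^\pm(x)\asymp1-\varphi_j^\pm(x)\asymp x|(\varphi^\pm_j)'(x)|\asymp1$.
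\item[(ii)] If $\varphi_j^\pm(x)\in[\varepsilon,1-\varepsilon]$ with a fixed $\varepsilon>0$, then $x\asymp x_j^\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the indices of $\varphi$, $\lambda$ and $\tau$. By convexity, \eqref{ode} and \eqref{tau},
\[
1\ge1-\varphi(x)\ge x|\varphi'(x)|\gtrsim\lambda\tau(x)\,\varphi(2x),
\]
and \eqref{philow} gives $\varphi(x)\ge\frac14\e^{-8\lambda\tau(2x)}$. This proves (i). It also shows that $\varphi(Ax_j^\pm)<\varepsilon$ for a large constant $A$. Finally, \eqref{philow} with $b=x_j^\pm/\sqrt A$ and $s=(\tau(b)/\lambda)^{1/2}$ shows that $\varphi(x_j^\pm/A)>1-\varepsilon$ for large $A$. Now (ii) follows by monotonicity.
\end{proof}

\subsection{Nonuniqueness}

\begin{proposition}\label{pr:K}
If $K_+<\infty$ or $K_-<\infty$, then pathwise uniqueness fails.
\end{proposition}

\begin{proof}
We may assume that $\sum_jk_j<\infty$. Then $\kappa$ is bounded near $0$. In Proposition~\ref{pr:non} take $\delta=h_i$ and $u=h_n$ with $n>i$. We divide $[0,\rho)$ into stages. A stage of order $j>i$ begins with $U=h_j$ and ends when $U$ reaches $h_{j-1}$ or $h_{j+1}$. The probability that there is a stage of order $j$ is at most $u/h_j$, and each such stage is the last one of its order with probability at least $1/3$. So their mean number is at most $3u/h_j$.

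During a stage of order $j$ put $\Delta=Y+\kappa_jU$. Let $e_j(x)=\sigma_-(\kappa_jx)/\sigma_+(x)-\kappa_j$. By \eqref{size}, $|e_j|\lesssim|r-\kappa|+|\kappa-\kappa_j|$ on $I_j$, so $\|e_j\|_j\lesssim k_j$ by \eqref{kj}. Let $0<\beta\le\kappa_jh_j/4$. If $|\Delta|\le\beta$, then $\sigma(Y)=-\sigma_-(\kappa_jU-\Delta)$, and therefore
\[
|\sigma(Y)+\kappa_j\sigma(U)|\lesssim\beta t_j^{-1/2}+|e_j(U)|\,\sigma(U).
\]
By \eqref{green}, the conditional mean of $\int1_{\{|\Delta|\le\beta\}}\,d\langle\Delta\rangle$ over the stage is thus $\lesssim\beta^2+h_j^2k_j^2$.

As in \cite{YW}, we apply It\^o's formula to a smoothed absolute value, namely to the function equal to $(z^2+\beta^2)/(2\beta)$ for $|z|\le\beta$ and to $|z|$ otherwise. It shows that the conditional mean of $|\Delta|$ grows during the stage by an amount $\lesssim\beta+h_j^2k_j^2/\beta$. We take for $\beta$ a small multiple of $h_jk_j$, which is allowed since $k_j\lesssim\kappa_j$. (If $k_j=0$, let $\beta\to0$.) The growth is then $\lesssim h_jk_j$. The jump of $\Delta$ at the end of the stage, where $\kappa_j$ is replaced by $\kappa_{j\pm1}$, is also $\lesssim h_jk_j$.

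Let $\rho'$ be the minimum of $\rho$ and the exit time of $Y$ from a bounded interval containing $0$. The above estimates also hold for stages stopped at $\rho'$. At time $\rho$ we have $\Delta_\rho=Y_\rho+\kappa_iU_\rho$. Summing over the stages and using Fatou's lemma, we obtain
\[
\E|\Delta_{\rho'}|\le\kappa_nu+Cu\sum_{j>i}k_j\le\bigl(\kappa_i+\tfrac14\bigr)u
\]
for a fixed large $i$ and all $n>i$. Since $\kappa$ is bounded and $\E U_{\rho'}=u$, it follows that $2\E L^Y_{\rho'}=\E|Y_{\rho'}|\lesssim u$. Letting the interval grow, we get the first inequality in \eqref{nochase}, and also
\[
\P\bigl(U_\rho=\delta,\ Y_\rho>\delta/2\bigr)\le\frac{\E|\Delta_\rho|}{(\kappa_i+\frac12)\delta}\le\frac{\kappa_i+\frac14}{\kappa_i+\frac12}\cdot\frac u\delta .
\]
Since $\P(U_\rho=\delta)=u/\delta$, the second inequality in \eqref{nochase} follows.
\end{proof}

\subsection{A comparison of the two Weyl solutions}
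Let $\Psi_j=(\varphi_j^-)^{-1}\circ\varphi_j^+$. By Lemma~\ref{lem:phi}, $\Psi_j(x)\asymp\kappa_jh_j$ and $\Psi_j'(x)\asymp\kappa_j$ for $x\asymp h_j$. Define
\[
q_j=\frac{\sigma_-\circ\Psi_j}{\Psi_j'\,\sigma_+},\qquad
\omega_j=\|q_j-1\|_j+\frac1{\kappa_jh_j}\max_{I_j}|\Psi_j-\Psi_{j+1}| .
\]
Then $q_j\asymp1$ on $I_j$ and $\omega_j\lesssim1$. The following lemma takes the place of Lemma~\ref{lem:xi1}.

\begin{lemma}\label{lem:xi2}
If a pair satisfies $X_0=h_j$ and $Y_0\le(1-\eta)h_j$ with $\eta\in(0,1)$, then $\xi_{\lambda_j}\gtrsim\eta\,\omega_j$.
\end{lemma}

\begin{proof}
Write $\xi=\xi_{\lambda_j}$. If $Y_0\ge0$, then $\xi\ge\varphi_j^+(Y_0)-\varphi_j^+(h_j)\gtrsim\eta$ by convexity and Lemma~\ref{lem:phi}. So let $Y_0<0$. For $a,b\in[0,1]$ and $p\ge1$ we have $|a^p-b^p|\le p|a-b|$. Hence $\xi_{\lambda_{j+1}}\lesssim\xi$.

Let $M^i=M^{\lambda_i}$ for $i\in\{j,j+1\}$, and let $s>\xi$. By Lemma~\ref{lem:gain} and Doob's inequality, $\P(\sup|M^i|\ge s)\lesssim\xi/s$. If $M^j$ is stopped when $|M^j|=s$, then its second moment is at most $s\xi$. Therefore $\P(\langle M^j\rangle_\zeta\ge s^2)\le2\xi/s$.

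Let $\rho$ be the exit time of $X$ from $(h_j/4,4h_j)$. Brownian local time is continuous, and it is positive in the interior of the range. By scaling and \eqref{green}, there are constants $c_1,C_1>0$ such that the event
\[
\rho\le C_1t_j,\qquad L^z_\rho\ge c_1h_j\quad\text{for all }z\in I_j
\]
has probability at least $c_1$. Hence there is a constant $C_2>1$ such that for every $s>C_2\xi$ this event has an outcome with
\[
\sup|M^j|<s,\qquad\sup|M^{j+1}|<s,\qquad\langle M^j\rangle_\zeta<s^2 .
\]
It suffices to deduce that $\omega_j\lesssim s$. Since $\omega_j\lesssim1$, we may assume that $s$ is small.

For $t\le\rho\wedge\zeta$ and $i\in\{j,j+1\}$ we have $|\varphi_i^+(X_t)-\varphi_i^-(-Y_t)|\lesssim s$. By Lemma~\ref{lem:phi}, it follows that $\zeta>\rho$, and that
\begin{equation}\label{track}
-Y_t\asymp\kappa_jh_j,\qquad|Y_t+\Psi_i(X_t)|\lesssim s\,\kappa_jh_j,\qquad t\le\rho .
\end{equation}
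Since $X$ visits all of $I_j$ before $\rho$, the second term in $\omega_j$ is $\lesssim s$.

Put $f_\pm=(\varphi_j^\pm)'\sigma_\pm$. Because $\sigma$ changes sign,
\[
dM^j_t=\e^{-\lambda_jt}\bigl(f_+(X_t)-f_-(-Y_t)\bigr)\,dB_t .
\]
By \eqref{ode}, \eqref{size} and Lemma~\ref{lem:phi}, $|f_-'(y)|\lesssim t_j^{-1/2}(\kappa_jh_j)^{-1}$ for $y\asymp\kappa_jh_j$. So \eqref{track} and the bound on $\langle M^j\rangle$ give
\[
\int_0^\rho\bigl(f_+(X_t)-f_-(\Psi_j(X_t))\bigr)^2\,dt\lesssim s^2 .
\]
Now $f_-\circ\Psi_j=q_jf_+$. By \eqref{occ}, the left-hand side is at least
\[
2c_1h_j\int_{I_j}\bigl((\varphi_j^+)'\bigr)^2(q_j-1)^2\,dx\gtrsim\|q_j-1\|_j^2 .\qedhere
\]
\end{proof}

Next we pass from the Weyl solutions back to the coefficient. For a nonnegative sequence $(\varepsilon_j)$ put $\varepsilon_j^*=\sum_{i\ge j}2^{j-i}\varepsilon_i\ge\varepsilon_j$. If $(\varepsilon_j)$ is summable, then so is $(\varepsilon_j^*)$.

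\begin{lemma}\label{lem:anal}
If $\sum_j\min\{1,\kappa_j\}\,\omega_j<\infty$, then $K_+<\infty$.
\end{lemma}

\begin{proof}
First we show that $\Psi_j$ is almost linear on $I_j$. Differentiating $\varphi_j^-\circ\Psi_j=\varphi_j^+$ twice and using \eqref{ode}, we find
\[
\frac{\Psi_j''}{\Psi_j'}=\frac{2\lambda_j\varphi_j^+}{(\varphi_j^+)'\,\sigma_+^2}\,\bigl(1-q_j^{-2}\bigr).
\]
On $I_j$ the first factor on the right has modulus $\asymp1/h_j$. Let $a_jx+b_j$ be the tangent to $\Psi_j$ at $h_j$, and put $\varepsilon_j=\kappa_j\omega_j$. Then $a_j\asymp\kappa_j$, and on $I_j$
\begin{equation}\label{aff}
|\Psi_j'-a_j|\lesssim\varepsilon_j,\qquad|\Psi_j-a_jx-b_j|\lesssim h_j\varepsilon_j .
\end{equation}
Comparing $\Psi_j$ and $\Psi_{j+1}$ on $I_j\cap I_{j+1}=[h_j/2,h_j]$, we obtain
\[
|a_j-a_{j+1}|+h_j^{-1}|b_j-b_{j+1}|\lesssim\varepsilon_j+\varepsilon_{j+1}.
\]
Hence $|\log(1+a_j)-\log(1+a_{j+1})|\lesssim\min\{1,\kappa_j\}(\omega_j+\omega_{j+1})$, which is summable. So $(\kappa_j)$ is bounded and $(\varepsilon_j)$ is summable. Since $|b_j|\lesssim\kappa_jh_j\to0$, we get $|b_j|\lesssim h_j\varepsilon_j^*$. Together with \eqref{aff} this gives
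\begin{equation}\label{lin}
\max_{I_j}\Bigl|\frac{\Psi_j}x-a_j\Bigr|+\Bigl\|\frac{\sigma_-\circ\Psi_j}{\sigma_+}-a_j\Bigr\|_j\lesssim\varepsilon_j^* .
\end{equation}

Now we compare $\Psi_j$ with $\Theta$. Let $g_j=\tau_-\circ\Psi_j-\tau_+$. Then
\[
g_j'=\tau_+'\Bigl(\frac{\Psi_j}{x\,\Psi_j'\,q_j^2}-1\Bigr),
\]
so $\osc_{I_j}g_j\lesssim t_j\varepsilon_j^*/\kappa_j$ by \eqref{aff} and \eqref{lin}. On $I_j$ we also have $|g_j-g_{j+1}|\lesssim t_j\omega_j\le t_j\varepsilon_j^*/\kappa_j$ and $|g_j|\lesssim t_j\to0$. Consequently,
\[
\max_{I_j}|g_j|\lesssim\sum_{i\ge j}\frac{t_i}{\kappa_i}\,\varepsilon_i^*\lesssim\frac{t_j}{\kappa_j}\,\varepsilon_j^{**}.
\]
In the last step we used that $t_i/\kappa_i\asymp h_i\,m_-(\Theta(h_i))$ by \eqref{tau}, and that $m_-\circ\Theta$ is increasing. Since $g_j=\tau_-\circ\Psi_j-\tau_-\circ\Theta$, it follows that $|\Psi_j-\Theta|\lesssim h_j\varepsilon_j^{**}$ on $I_j$. By \eqref{lin} and \eqref{size}, both $\|\kappa-a_j\|_j$ and $\|r-a_j\|_j$ are $\lesssim\varepsilon_j^{**}$. Thus $k_j\lesssim\varepsilon_j^{**}$ by \eqref{kj}.
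\end{proof}

\subsection{The criterion}
These lemmas and Proposition~\ref{pr:sep} lead to our second main result.

\begin{theorem}\label{th:turn}
Let $\sigma$ satisfy {\rm(Reg)}. Then pathwise uniqueness holds for \eqref{sde} if and only if $K_+=K_-=\infty$.
\end{theorem}

\begin{proof}
The condition is necessary by Proposition~\ref{pr:K}. Assume that pathwise uniqueness fails. Since (Reg) implies (LU), we can take the pair from Proposition~\ref{pr:sep}. We show that $K_+<\infty$.

For $S\in\cS(h_j)$ let $S'\in\cS(h_{j+1})$ be the time in the same excursion interval. Call $S$ \emph{slow} if $S-S'\ge\theta t_j$, where $\theta>0$ is a constant. Apply It\^o's formula to $((x-h_{j+1})^+)^2$ and use \eqref{size}. It shows that a solution starting at or below $h_{j+1}$ reaches $h_j$ within time $\theta t_j$ with probability $\lesssim\theta$. Let $\cS_j$ be the set of slow separated times in $\cS(h_j)$. By \eqref{count} and \eqref{sep}, we can fix $\theta$ so that $\E\,\#\cS_j\ge\nu/(2h_j)$. Put
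\[
D_j=\E\sum_{S\in\cS_j}\int_S^{\gamma(S)\wedge T}\e^{-\lambda_j(t-S)}\,d\Lambda_t .
\]

Fix a time $t$. For each $j$ at most one $S_j\in\cS_j$ has $S_j\le t<\gamma(S_j)$. Let $j$ be the smallest index for which there is one. For $i>j$ we then have $t-S_i\ge S_j-S_j'\ge\theta t_j$. So the total weight of $t$ in all these integrals is at most $1+\sum_{i>j}\e^{-\theta t_j/t_i}$. This is bounded, because $t_j/t_i$ grows geometrically in $i-j$. By \eqref{budget}, $\sum_jD_j<\infty$.

On the other hand, whether $S$ belongs to $\cS_j$ is known at time $S$, and at most one $S\in\cS_j$ has $T<\gamma(S)$. Hence Lemmas~\ref{lem:gain} and~\ref{lem:xi2} give $\Phi(\lambda_j)D_j\ge c\,\omega_j/h_j-2$ with a constant $c>0$. By Lemma~\ref{lem:lt}(ii),
\[
c\,\omega_j\,\ell(t_j)/h_j\le30D_j+2\ell(t_j)\le30D_j+2h_j .
\]
For $b=h_j\min\{1,\kappa_j\}$ we have $b\,m(b)\lesssim t_j$ by \eqref{tau}, so $\ell(t_j)\gtrsim b$. Therefore $\sum_j\min\{1,\kappa_j\}\,\omega_j<\infty$, and Lemma~\ref{lem:anal} applies.
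\end{proof}

The criterion is particularly simple if $\sigma$ is constant on one side.

\begin{corollary}\label{cor:ell}
Let $\sigma=-1$ on $(-\infty,0]$. On $(0,\infty)$ let $\sigma$ be positive and locally Lipschitz, with $\sigma\asymp1$ and $x\sigma'(x)$ bounded near $0$. Then pathwise uniqueness holds if and only if
\[
\sum_j\min_{c\in\R}\|\sigma-c\|_j=\infty .
\]
\end{corollary}

\begin{proof}
Here $\kappa\asymp1$ and $\kappa_-\circ\Theta=1/\kappa$, so $K_+$ and $K_-$ are both finite or both infinite. Moreover, $r=1/\sigma$ and $\kappa(x)^2=2x^{-2}\int_0^xz\,r(z)^2\,dz$. Let $o_j=\|r^2-c_j\|_j$, where the constant $c_j$ minimizes this norm. Then $o_j\asymp\min_c\|\sigma-c\|_j$, and $o_j\le\|r^2-\kappa_j^2\|_j\lesssim k_j$. Conversely, $|c_j-c_{j+1}|\lesssim o_j+o_{j+1}$. Hence on $I_j$
\[
|\kappa^2-c_j|\lesssim\sum_{i\ge j}4^{j-i}\bigl(o_i+|c_i-c_j|\bigr)\lesssim o_j^* ,
\]
and $k_j\lesssim o_j^*$ by \eqref{kj}.
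\end{proof}

\begin{example}
Let $\sigma$ be locally Lipschitz on $\R\setminus\{0\}$ with $x\sigma(x)>0$.

(i) Let $\sigma_+(x)=A_+x^\alpha$ and $\sigma_-(x)=A_-x^\beta$ near $0$, where $\alpha\le\beta<1/2$. Then $\kappa$ is a multiple of $x^{(\beta-\alpha)/(1-\beta)}$ and $K_+<\infty$. So pathwise uniqueness always fails. The case $\alpha=\beta=0$ contains the examples of Tanaka and Barlow.

(ii) Let $\sigma(x)=-1$ for $x\le0$ and $\sigma(x)=2+\sin\log x$ for $x>0$. The terms of the series in Corollary~\ref{cor:ell} are bounded below. So \eqref{sde} has a pathwise unique strong solution.

(iii) Let $\sigma(x)=-1$ for $x\le0$, and for small $x>0$ let
\[
\sigma(x)=1+\frac{\sin\log x}{|\log x|^p},\qquad p>0 .
\]
Then $\min_c\|\sigma-c\|_j\asymp j^{-p}$, and pathwise uniqueness holds if and only if $p\le1$. In particular, an arbitrarily small continuous perturbation of Tanaka's coefficient can restore pathwise uniqueness.
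\end{example}

\section{Countably many zeros and the problem of Bass, Burdzy and Chen}\label{sec:bbc}

We return to equation \eqref{sdea}. For a zero $z$ of $a$, let $J_\pm(z)$ be the integrals \eqref{J} for the coefficient $a(z+\cdot)$.

\begin{theorem}\label{th:bbc}
Let $a\ge0$ and $a^{-2}\in L^1_{\rm loc}(\R)$. Assume that $Z=\{a=0\}$ is closed and countable, and that $a$ is locally Lipschitz on $\R\setminus Z$. Then pathwise uniqueness holds among the solutions of \eqref{sdea} which spend zero time in $Z$ if and only if $J_+(z)=J_-(z)=\infty$ for every $z\in Z$. Otherwise none of these solutions is strong.
\end{theorem}

\begin{proof}
Put $\sigma=a+1_Z$. The condition is necessary by Proposition~\ref{pr:J}, and the last statement follows from the facts recalled at the beginning of Section~\ref{sec:red}.

For the sufficiency, say that uniqueness holds on an open interval if any two solutions with the same $B$ and the same initial point in the interval agree until they leave it. Equivalently, the stopped solution is a function of $B$. So this property depends only on the restriction of $\sigma$ to the interval. By a covering argument, it holds on an interval as soon as it holds near each of its points.

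Let $E$ be the set of points near which uniqueness does not hold. It is a closed subset of $Z$. If it is not empty, it has an isolated point $z$. Choose $z_-<z<z_+$ with $z_\pm\notin Z$ and $E\cap[z_-,z_+]=\{z\}$. Extend the restriction of $\sigma$ to $[z_-,z_+]$ by the constants $\sigma(z_\pm)$. The new coefficient satisfies (LU) at $z$, and its two integrals still diverge. By Theorem~\ref{th:pos}, uniqueness holds near $z$, which is a contradiction. Hence $E$ is empty.
\end{proof}

\begin{example}
Let
\[
a(x)=\Bigl(\frac{x}{1+x}\Bigr)^{1/4}\quad\text{for }x\ge0,\qquad
a(x)=\Bigl(\frac{|x|}{1+|x|}\Bigr)^{1/3}\quad\text{for }x<0 .
\]
This function is bounded, continuous and nonnegative. It is smooth away from its only zero, and $a^{-2}$ is locally integrable. By Example~\ref{ex:pow}(i), $\ell(\tau_+(h))\asymp h^{9/8}$, so $J_+(0)<\infty$. Thus the solutions of \eqref{sdea} which spend zero time at $0$ are unique in law but not pathwise unique, and none of them is strong. This answers Problem~1 of \cite{BBC} in the negative.
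\end{example}

\end{document}
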